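\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Global Embeddings for General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every analytic spacetime of dimension $n\geq4$ embeds, in its entirety, as a hypersurface in an $(n+1)$-dimensional Einstein space. The higher-dimensional cosmological constant, which may be zero, and the spacelike or timelike character of the extra dimension can both be prescribed. No field equation, symmetry, causality condition or bound at infinity is imposed on the spacetime. The same holds when the source is a minimally coupled scalar field with any given analytic potential. The field and its normal derivative can then be prescribed on the hypersurface, subject only to a necessary integral condition when the spacetime is compact and has Killing vectors. The known warped embeddings require a vacuum spacetime and an inequality between the two cosmological constants, and the Campbell--Magaard theorem is local. Our result is free of all three restrictions. An example shows that its analogue for positive definite metrics is false.
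\end{abstract}

\section{Introduction}

Since the work of Kaluza \cite{Kaluza}, spacetime has often been studied as part of a world with more dimensions. In braneworld models \cite{RS} and in space-time-matter theory \cite{Wesson} it is a hypersurface in a space that obeys Einstein's equations with a simple source. One would like to know which spacetimes can occur in this way.

Locally, every analytic one can. This is the Campbell--Magaard theorem \cite{Campbell}, which has been extended from Ricci-flat spaces to Einstein spaces \cite{AL,DR} and to spaces sourced by a scalar field \cite{ADLR}. These theorems embed only a neighborhood of a chosen point.

A vacuum spacetime, with cosmological constant $\Lambda_{(n)}$, can be embedded as a whole by means of the warped metric
\begin{equation}\label{warped}
dS^2=F(y)\,g_{ab}\,dx^adx^b+\epsilon\,dy^2 .
\end{equation}
Ponce de Leon \cite{PdL}, extending \cite{AL,ADLR,MW}, listed all the Einstein spaces of this form and constructed several families with a scalar field. The ansatz does not allow matter in $n$ dimensions. Even in vacuum, it reaches an Einstein space with cosmological constant $\Lambda_{(n+1)}$ only if
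\begin{equation}\label{ineq}
\epsilon\left[\frac{\Lambda_{(n+1)}}{n}-\frac{\Lambda_{(n)}}{n-2}\right]\geq0 .
\end{equation}

Is one extra dimension enough for the whole of an arbitrary spacetime? Lidsey {\it et al.} \cite[Sec.~6]{LRTR} asked for a global theorem and suggested that more dimensions might be needed. Avalos, Dahia and Romero \cite{ADR} embedded compact Lorentzian manifolds, not necessarily analytic, in Ricci-flat spaces of dimension $2n+2$. With one extra dimension, the thin-sandwich method treats Riemannian metrics close to suitable reference metrics \cite{ADRL}. A global extension of the local theorem for Einstein spaces, in arbitrary signature, was announced in the preprints \cite{Katz} (see also \cite{Defense,MA}). We do not use that statement. Local solutions of the nonlinear constraints cannot be superposed, and in Section 5.2 we exhibit analytic Riemannian manifolds that are locally, but not globally, hypersurfaces in a Riemannian Ricci-flat space. A global theorem with prescribed $\epsilon$ and $\Lambda_{(n+1)}$ must therefore use the signature of $g$.

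Here we prove such a theorem for Lorentzian metrics with $n\geq4$, and we determine exactly which scalar field data can be added to it. The method combines the convex integration of Nash and Gromov \cite{Nash,Gromov} with an elliptic iteration modeled on G\"unther's proof of Nash's embedding theorem \cite{Gunther}.

In Section 2 we state the results and reduce them to a problem on the spacetime itself. That problem is solved approximately in Section 3 and exactly in Section 4. Section 5 completes the proof and gives examples, and Section 6 discusses the scope of the result. A linear lemma is proved in Appendix A.

\section{Field equations and reduction to the constraints}

Throughout, $(\Sigma,g)$ is a connected real-analytic Lorentzian manifold without boundary, of dimension $n\geq4$. We follow the conventions of \cite{PdL}. The signature is $(+,-,\dots,-)$, and the line element in $n+1$ dimensions is
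\begin{equation}\label{gauss}
dS^2=\gamma_{ab}(x,y)\,dx^adx^b+\epsilon\,dy^2,
\end{equation}
with $\epsilon=-1$ for a spacelike and $\epsilon=1$ for a timelike extra dimension. The field equations are
\begin{equation}\label{field}
{}^{(n+1)}R_{AB}=\partial_A\Psi\,\partial_B\Psi+\frac{2V(\Psi)}{n-1}\,\gamma_{AB},
\qquad \Box_\gamma\Psi=\frac{dV}{d\Psi}.
\end{equation}
Constant $\Psi$ and $V$ give an Einstein space with $\Lambda_{(n+1)}=-V$. We prescribe
\begin{equation}\label{data}
\gamma_{ab}(x,0)=g_{ab}(x),\qquad \Psi(x,0)=\Psi_0(x),\qquad \partial_y\Psi(x,0)=\Psi_1(x).
\end{equation}

\begin{theorem}\label{main}
Let $\epsilon=\pm1$, let $\Psi_0,\Psi_1$ be analytic functions on $\Sigma$, and let $V$ be analytic on an open interval containing the values of $\Psi_0$. If $\Sigma$ is noncompact, then (\ref{gauss})--(\ref{data}) have an analytic solution on an open neighborhood of the whole of $\Sigma\times\{0\}$ in $\Sigma\times\mathbb R$. If $\Sigma$ is compact, such a solution exists if and only if
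\begin{equation}\label{charge}
\int_\Sigma\Psi_1\,X^a\partial_a\Psi_0=0\qquad\text{for every Killing vector $X$ of $g$.}
\end{equation}
\end{theorem}

\begin{corollary}\label{einstein}
For every real $\Lambda_{(n+1)}$ and either sign of $\epsilon$, the spacetime $(\Sigma,g)$ is isometric to a properly embedded analytic hypersurface in an Einstein space with cosmological constant $\Lambda_{(n+1)}$.
\end{corollary}

The only Cauchy datum left free by (\ref{data}) is the extrinsic curvature $K_{ab}=\frac12\partial_y\gamma_{ab}(x,0)$. We trade it for $\pi^{ab}=K^{ab}-(\tr K)g^{ab}$ and define
\[
K(\pi)_{ab}=\pi_{ab}-\frac{\tr\pi}{n-1}\,g_{ab},\qquad
Q(\pi,\sigma)=K(\pi)_{ab}\,\sigma^{ab}.
\]
The form $Q$ is symmetric, and $Q(\pi):=Q(\pi,\pi)=K_{ab}K^{ab}-(\tr K)^2$. With $(\dv\pi)^a=\nabla_b\pi^{ab}$, the Codazzi and Gauss equations give the constraints
\begin{equation}\label{constraints}
\dv\pi=\Psi_1\nabla\Psi_0,\qquad
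Q(\pi)=\epsilon\left[\nabla_a\Psi_0\nabla^a\Psi_0+2V(\Psi_0)-{}^{(n)}R\right]-\Psi_1^2 .
\end{equation}
The main task is to solve them on all of $\Sigma$, with $g$ fixed.

\begin{theorem}\label{cons}
Let $\pi_*$ be an analytic symmetric tensor, $f$ an analytic function and $\omega$ a continuous function on $\Sigma$. There is an analytic symmetric tensor $\pi$ on $\Sigma$ with
\[
\dv\pi=\dv\pi_*,\qquad Q(\pi)=f,\qquad |\pi|\geq\omega .
\]
\end{theorem}
The norm refers to the auxiliary Riemannian metric introduced in Section 2.2.

\subsection{Checking the constraints}

For (\ref{warped}) with $F(0)=1$ we have $K=\frac12F'(0)g$, so $Q=-\frac14n(n-1)F'(0)^2$. Take $\Psi$ constant, $V=-\Lambda_{(n+1)}$ and ${}^{(n)}R=-2n\Lambda_{(n)}/(n-2)$. Then (\ref{constraints}) becomes
\[
F'(0)^2=\frac{8\epsilon}{n-1}\left[\frac{\Lambda_{(n+1)}}{n}-\frac{\Lambda_{(n)}}{n-2}\right].
\]
This is the first integral of \cite[Sec.~3]{PdL} evaluated at $y=0$, and it explains (\ref{ineq}).

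\subsection{Notation and linear tools}

We use the theorem of Whitney and Grauert \cite{Grauert} in the following form. A smooth tensor field on $\Sigma$ can be approximated by an analytic one, so that the error and finitely many of its derivatives lie below any given positive continuous function.

In particular $\Sigma$ has an analytic Riemannian metric. Relative to it, $g$ has a single positive eigenvalue, whose eigenline defines an analytic unit timelike vector $\pm U$. Then $e_{ab}=2U_aU_b-g_{ab}$ is an analytic Riemannian metric. All norms and the Laplacian $\Delta$ refer to $e$, while $\nabla$, traces and integrals refer to $g$. At each point there are frames orthonormal for both metrics, so algebraic constants depend only on $n$.

\paragraph{Inverting the divergence:} For a one-form $Y$, let $\mathcal DY$ be $\nabla_{(a}Y_{b)}$ with both indices raised by $e$. Up to raising an index, the operator $\dv\mathcal D$ has principal symbol $Y\mapsto\frac12(|\xi|^2Y+\langle\xi,Y\rangle\xi)$. It is therefore elliptic, with analytic coefficients. The following lemma is proved in Appendix A.

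\begin{lemma}\label{T}
There is a positive continuous function $\eta$ with the following properties. Every Killing vector satisfies $\int\eta|X|<\infty$. Let $\mathcal J$ be the space of continuous vector fields $J$ such that $\|J\|_\eta:=\sup|J|/\eta<\infty$ and $\int X_aJ^a=0$ for all Killing vectors $X$. There is a linear map $J\mapsto Y_J$ on $\mathcal J$ such that $TJ:=\mathcal DY_J$ satisfies $\dv TJ=J$, and on each compact set the H\"older $C^{1/2}$ norm of $TJ$ is at most a constant times $\|J\|_\eta$. If $J$ is analytic, so is $TJ$.
\end{lemma}

We fix $\eta$ and $T$ once and for all. We also fix a positive continuous function $E$ such that the $C^{1/2}$ norm of $TJ$ is at most $E(x)\|J\|_\eta$ on a small normal ball about $x$, whose radius depends continuously on $x$. We have no control over the growth of $E$.

To check that $J\in\mathcal J$ we use the following criterion:
\begin{equation}\label{criterion}
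J=\sum_j\dv\sigma_j,\qquad \sigma_j\ \text{symmetric with compact support},\qquad \sum_j|\dv\sigma_j|\leq t\eta ,
\end{equation}
where the sum is locally finite and its terms are continuous. Each term is orthogonal to the Killing vectors, so dominated convergence gives $J\in\mathcal J$ and $\|J\|_\eta\leq t$.

\paragraph{Potentials:} Let $S$ be the bundle of symmetric tensors $\sigma^{ab}$. For a covector $\xi\neq0$ put $S_\xi=\{\sigma:\sigma^{ab}\xi_b=0\}$. We call $W^{abcd}$ a {\it potential} if it has the algebraic symmetries of a Riemann tensor, and we write
\[
W[\xi]^{ac}=W^{abcd}\xi_b\xi_d,\qquad (K\cdot W)^{bd}=K_{ac}W^{abcd},\qquad
(\mathcal PW)^{ac}=\tfrac12\nabla_b\nabla_d\left(W^{abcd}+W^{cbad}\right).
\]
Note that $W[\xi]\in S_\xi$. In flat space $\mathcal P$ is the classical stress-function operator of elasticity; potentials of this kind were used for convex integration in \cite{DS}. In $\nabla_a(\mathcal PW)^{ac}$ the first term is antisymmetric in $a,b$ and the second in $a,d$. Only commutators of covariant derivatives survive, and hence
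\begin{equation}\label{first}
\dv\mathcal P\ \text{ is a differential operator of order at most one, with analytic coefficients.}
\end{equation}

\begin{lemma}\label{alg}
Let $K_{ab}$ be a symmetric tensor at a point.

(a) If $\rank K\geq3$, then $W\mapsto K\cdot W$ maps the potentials onto $S$.

(b) There are a unit covector $\xi$ and a potential $W$ with $K\cdot W=0$, $Q(W[\xi])=1$ and $|W|\leq C$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
(a) A symmetric tensor $H_{bd}$ that annihilates the image satisfies
\[
K_{ac}H_{bd}+K_{bd}H_{ac}-K_{ad}H_{bc}-K_{bc}H_{ad}=0 .
\]
Choose a basis with $K={\rm diag}(k_i)$ and $k_1k_2k_3\neq0$. For $b\neq d$, taking $a=c\in\{1,2,3\}\setminus\{b,d\}$ gives $H_{bd}=0$. We also have $k_iH_{jj}+k_jH_{ii}=0$ for $i\neq j$. The three such equations with $i,j\leq3$ give $H_{11}=H_{22}=H_{33}=0$, and the others then give $H=0$.

(b) Let $W$ satisfy $g_{ac}g_{bd}W^{abcd}=0$, and suppose that $Q(W[\xi])\leq0$ for all $\xi$. For timelike $\xi$ and $\sigma\in S_\xi$, the number $Q(\sigma)$ is the squared norm of the trace-free part of $\sigma$ on the spacelike hyperplane $\ker\xi$. Hence
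\[
W(\xi',\xi,\xi',\xi)=c(\xi)\left[g(\xi,\xi)g(\xi',\xi')-g(\xi,\xi')^2\right]
\]
for timelike $\xi$ and all $\xi'$. Exchanging two independent timelike covectors shows that $c$ is constant. The identity is then polynomial and holds for all $\xi$. So $W$ has the constant-curvature form, and its vanishing trace forces $W=0$.

By compactness, $\max_{|\xi|=1}Q(W[\xi])\geq C^{-2}|W|^2$ for all $W$ of vanishing scalar trace. The space of potentials has dimension $n^2(n^2-1)/12$, which exceeds $n(n+1)/2+1$ for $n\geq4$. Thus some $W\neq0$ of vanishing scalar trace satisfies $K\cdot W=0$, and we rescale it.
\end{proof}

For $\rank K\geq3$ we denote by $\Phi(K)$ the potential of least norm with
\begin{equation}\label{Phi}
(K\cdot\Phi)^{bd}=e^{bd},
\end{equation}
where $e^{bd}$ is the inverse of $e_{bd}$. By (a) it depends analytically on $K$ and on the point. Also $\Phi(rK)=\Phi(K)/r$.

\section{Approximate solutions: $Q(\pi)<f$}

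In this section we solve the momentum constraint exactly and leave a small positive defect $a^2$ in the other constraint.

\begin{proposition}\label{approx}
For $\pi_*,f,\omega$ as in Theorem \ref{cons} and any $\delta>0$, there is an analytic $\pi_1$ with $\dv\pi_1=\dv\pi_*$ and $|\pi_1|\geq2\omega$ such that, with $K_1=K(\pi_1)$,
\begin{equation}\label{hyp}
\rank K_1\geq3,\qquad a^2:=f-Q(\pi_1)>0,\qquad a\,|\Phi(K_1)|\leq\delta,\qquad E\,|\pi_1|\leq a^2 .
\end{equation}
\end{proposition}

The tensor $\pi_1$ will be a large multiple of an oscillating field with values near the cone $Q=0$. Its size makes $f$, $\pi_*$ and $E$ unimportant, however fast they grow.

\subsection{The cone $Q=0$ in spacelike directions}

Let $\mathcal E\subset S$ be the open set where $\rank K(\pi)\geq3$. The next lemma is the step that fails for a definite metric.

\begin{lemma}\label{cone}
Let $\xi$ be spacelike, and let $\mathcal A$ be a translate of $S_\xi$ in a fibre of $S$. Then $\mathcal N=\mathcal A\cap\mathcal E\cap\{Q=0\}$ is path connected, and its convex hull is $\mathcal A$.
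\end{lemma}

\begin{proof}
Put $m=n-1\geq3$ and $d=\dim\mathcal A=m(m+1)/2$. Split $K$ into its restriction $B$ to the Lorentzian hyperplane $\ker\xi$, a mixed part $v$, and the normal entry $\kappa=K(N,N)$, where $N$ is the unit normal. On $\mathcal A$ the quantities $v$ and $\tau=\tr B$ are fixed, while $\kappa$ and the trace-free part $B_0$ of $B$ are free coordinates. In these coordinates
\[
Q=\tr B_0^2+2\tau\kappa+\text{constant}.
\]
The form $\tr B_0^2$ has $m(m-1)/2\geq3$ positive and $m-1\geq2$ negative directions. Since it is indefinite, every point of $\mathcal A$ lies on a segment with both ends on the quadric $Q=0$.

If $\tau\neq0$ the quadric is a graph. If $\tau=0$ it is the product of a line and a level set of $\tr B_0^2$; in that case we delete any points with $B_0=0$, which are not in $\mathcal E$. Both indices of the form are at least two, so in either case we obtain a connected manifold $\mathcal N'$ of dimension $d-1$, dense in the quadric.

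We claim that the closed semialgebraic subset of $\mathcal N'$ where $\rank K\leq2$ has dimension at most $d-3$. There are three cases.

$\bullet$ If $\kappa\neq0$, then $B=\kappa^{-1}v\otimes v\pm w\otimes w$ for some $w$. The condition $\tr B=\tau$ is a nontrivial equation for $w$, so the dimension is at most $m\leq d-3$.

$\bullet$ If $\kappa=0$ and $v\neq0$, then $\rank K=2+\rank(B|_{\ker v})$. Thus $B=v\otimes w+w\otimes v$, and the dimension is again at most $m$.

$\bullet$ If $\kappa=0$ and $v=0$, then $\rank B\leq2$. Such $B$ form a set of dimension $2m-1$, which is at most $d-3$ when $m\geq4$. For $m=3$, $B$ lies on the four-dimensional quadric $\tr B=\tau$, $\tr B^2=\tau^2$, whose regular part is connected. This quadric contains the mixed tensors $\left(\begin{smallmatrix}p&q\\-q&p\end{smallmatrix}\right)\oplus(s)$ with $s$ large, $2p=\tau-s$ and $2q^2=2p^2+s^2-\tau^2$. Their determinant is $s(p^2+q^2)\neq0$. So $\det B=0$ defines a subset of dimension at most $3=d-3$.

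Removing a closed semialgebraic set of codimension at least two leaves $\mathcal N'$ connected, and what remains is dense in it. Hence $\mathcal N$ is connected and its convex hull is dense in $\mathcal A$. A dense convex subset of $\mathcal A$ is all of $\mathcal A$.
\end{proof}

We now thicken the cone on one side to obtain an open set.

\begin{lemma}\label{ample}
There is an open set $\mathcal U\subset\mathcal E$ with the following properties.

(i) On $\mathcal U$ we have $0<-Q(\pi)<\delta^2|\Phi(K(\pi))|^{-2}$.

(ii) For $\pi\in\mathcal U$ and spacelike $\xi$, the component of $\pi$ in $\mathcal U\cap(\pi+S_\xi)$ has convex hull $\pi+S_\xi$.

(iii) $\mathcal U$ has a smooth section over $\Sigma$.
\end{lemma}

\begin{proof}
For $\pi\in\mathcal E$ the differential of $Q$ does not vanish on any $S_\xi$, since otherwise $K$ would vanish on $\ker\xi$ and have rank at most two. Let $\nu(\pi)>0$ be the minimum over $\xi$ of its norm on $S_\xi$. Let $b(\pi)$ be half the distance, in the fibre, from $\pi$ to the complement of $\mathcal E$. Choose a smooth function $\beta>0$ on $\mathcal E$ with
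\[
\beta<\delta^2|\Phi|^{-2},\qquad |d\beta|<\nu/2\ \text{ along the fibres},\qquad
\beta(\pi)<b(\pi)\min_{|\pi'-\pi|\leq b(\pi)}\nu(\pi') .
\]
A locally finite sum of bump functions with small coefficients will do. Put $\mathcal U=\{\pi\in\mathcal E:0<-Q<\beta\}$. Then (i) holds.

For (ii), let $\mathcal A=\pi+S_\xi$, and consider on $\mathcal A\cap\mathcal E$ the flow of ${\rm grad}\,Q/|{\rm grad}\,Q|^2$. It increases $Q$ at unit rate and has speed at most $1/\nu$. By the third condition on $\beta$, the trajectory from $\pi$ exists until it reaches a point $p\in\mathcal N$. By the second, it stays in $\mathcal U$ until then.

Any $p'\in\mathcal N$ can be joined to $p$ by a path in $\mathcal N$. Flowing this path backwards for a short time gives a path in $\mathcal U$, from a point of the trajectory to a point arbitrarily near $p'$. So the closure of the component of $\pi$ contains $\mathcal N$. By Lemma \ref{cone} the convex hull of the component is dense, hence equal to $\mathcal A$.

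For (iii), let $K^a{}_b$ be the identity on $U^\perp$ and have the eigenvalue $s-(n-2)/2$ on $U$. Then $\rank K\geq n-1$ and $Q=-2(n-1)s$. Take for $s$ a sufficiently small positive smooth function.
\end{proof}

\subsection{Loops with zero mean}

The following is a form of Gromov's fundamental lemma of convex integration \cite[Sec.~2.4]{Gromov}. We include the short proof.

\begin{lemma}\label{loop}
Let $P$ be a manifold, $Z$ a finite-dimensional vector space and $\Omega\subset P\times Z$ an open set with fibres $\Omega_p$. Let $s:P\to Z$ be smooth with compact support. Suppose that each $s(p)$ lies in a component of $\Omega_p$ whose convex hull is $Z$. Then there is a smooth $\ell:P\times S^1\to Z$ with compact support such that $\ell(p,\theta)\in\Omega_p$ and $\int\ell(p,\theta)\,d\theta=0$.
\end{lemma}

\begin{proof}
Cover the support of $s$ by finitely many relatively compact open sets $O_i$. If they are small enough, there are points $v_{ik}$ with a convex combination $\sum_kt_{ik}v_{ik}=0$, and paths in $\Omega_p$ from $s(p)$ to $v_{ik}$ that depend continuously on $p\in\overline O_i$. Take smooth functions $\chi_i\geq0$ with compact support in $O_i$, whose sum is at most one everywhere and equals one on the support of $s$. Take cutoffs $0\leq\mu_i\leq1$ with compact support in $O_i$, equal to one on the support of $\chi_i$.

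For each $(i,k)$ in turn, travel along the fraction $\mu_i(p)$ of the path, wait for a time $\chi_i(p)t_{ik}$, and return. Finally wait at $s(p)$ for a time $1-\sum\chi_i(p)$. The waiting periods contribute zero to the mean of this loop. By making the travel time short we make the mean uniformly small. The loops vanish for $p$ outside a compact set, and over that set they stay in a compact subset of $\Omega$ that does not depend on the travel time. We may therefore smooth the family and subtract its mean without leaving $\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{approx}}

\paragraph{Step 1. The profile:} Each point has a chart in which $dx^1,dx^2,dx^3$ are spacelike. Every symmetrized product of two coordinate vectors is annihilated by at least one of these three covectors. Using a partition of unity, we can therefore write the section of Lemma \ref{ample}(iii) as $\sum_{j\geq1}s_j$. Here $s_j$ is a section of $S_{d\varphi_j}$ with compact support in a chart $O_j$, the $O_j$ are relatively compact and locally finite, and $\varphi_j$ is a smooth function on $\Sigma$ that agrees on $O_j$ with a coordinate whose differential is spacelike.

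We construct inductively smooth $\ell_j(x,\theta_1,\dots,\theta_j)\in S_{d\varphi_j}$, with compact support in $x\in O_j$ and zero mean in $\theta_j$, such that
\[
\Pi_j:=\sum_{i\leq j}\ell_i+\sum_{i>j}s_i\in\mathcal U .
\]
Given $\Pi_{j-1}$, apply Lemma \ref{loop} with $P=O_j\times(S^1)^{j-1}$, $s=s_j$ and
\[
\Omega_p=\{\sigma\in S_{d\varphi_j}:\ \Pi_{j-1}(p)-s_j+\sigma\in\mathcal U\}.
\]
Its hypothesis is Lemma \ref{ample}(ii). Over a compact subset of $\Sigma$, the sum $\Pi=\sum_j\ell_j$ equals $\Pi_j$ for large $j$. Its values there form a compact subset of $\mathcal U$.

\paragraph{Step 2. The frequencies:} Let $r$ be any smooth positive function. We choose numbers $\lambda_1,\lambda_2,\dots$ in turn. Given the first $j-1$, put
\[
h(x,\theta)=r\,\ell_j(x,\lambda_1\varphi_1,\dots,\lambda_{j-1}\varphi_{j-1},\theta).
\]
Let $\Gamma\in S_{d\varphi_j}$ be the periodic solution of $\partial_\theta^2\Gamma=h$ with zero mean, and let $N$ be a vector field on $O_j$ with $d\varphi_j(N)=1$. The potential
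\[
W^{abcd}=\Gamma^{ac}N^bN^d+\Gamma^{bd}N^aN^c-\Gamma^{ad}N^bN^c-\Gamma^{bc}N^aN^d
\]
satisfies $W[d\varphi_j]=\Gamma$. Set $\sigma_j=\lambda_j^{-2}\,\mathcal P\big(W(x,\lambda_j\varphi_j(x))\big)$. Then $\sigma_j=h(x,\lambda_j\varphi_j)+O(\lambda_j^{-1})$, and (\ref{first}) gives $\dv\sigma_j=O(\lambda_j^{-1})$. The supports are compact, so for large $\lambda_j$
\[
|\sigma_j-h(x,\lambda_j\varphi_j)|\leq2^{-j},\qquad|\dv\sigma_j|\leq2^{-j}\eta .
\]

\paragraph{Step 3. The momentum constraint:} Fix a locally finite partition of unity $\{\psi_i\}$ with compact supports. Approximate $\sum_j\sigma_j$ by an analytic tensor $\pi_0$, so closely that the difference $\sigma'$ satisfies $|\sigma'|\leq1$ and $\sum_i|\dv(\psi_i\sigma')|\leq\eta$. By (\ref{criterion}), $\dv\pi_0$ belongs to $\mathcal J$ and has norm at most $2$. Hence
\[
\pi_1=\pi_0-T\dv\pi_0+\pi_*
\]
is analytic, has the required divergence, and satisfies
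\begin{equation}\label{close}
\left|\frac{\pi_1}{r}-\Pi(x,\lambda_1\varphi_1,\lambda_2\varphi_2,\dots)\right|\leq\frac{2+2E+|\pi_*|}{r}.
\end{equation}

\paragraph{Step 4. The amplitude:} In terms of $p=\pi_1/r$ we have
\[
\frac{a^2}{r^2}=\frac f{r^2}-Q(p),\qquad a|\Phi(K_1)|=\frac ar\,|\Phi(K(p))|,\qquad
\frac{E|\pi_1|}{a^2}=\frac Er\,\frac{|p|}{a^2/r^2}.
\]
The profile $\Pi$ was fixed before $r$, and locally its values form a compact subset of $\mathcal U$. By (\ref{close}) and Lemma \ref{ample}(i), the conditions (\ref{hyp}) and $|\pi_1|\geq2\omega$ hold as soon as $r$ exceeds a certain locally bounded function. That function does not depend on the frequencies, so we may choose $r$ above it before Step 2. \qed

\section{Exact solutions: $Q(\pi)=f$}

\begin{proposition}\label{exact}
There is $\delta>0$, depending only on $n$, with the following property. If $f$ and $\pi_1$ are analytic and satisfy (\ref{hyp}), then there is an analytic $\pi$ with $\dv\pi=\dv\pi_1$, $Q(\pi)=f$ and $|\pi|\geq|\pi_1|/2$.
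\end{proposition}

Propositions \ref{approx} and \ref{exact} together prove Theorem \ref{cons}.

To remove the defect we add a wave of amplitude about $a$ that is $Q$-orthogonal to $\pi_1$. One unknown function will both modulate this wave and, through (\ref{Phi}), contribute its own Laplacian to $Q$. The resulting scalar equation has a mass term and can be solved on all of $\Sigma$.

Let $L\geq1$ be a large number, which will depend only on $n$, and put $\delta=L^{-2}$ and $\Phi=\Phi(K_1)$. In this section $C$ and the constants in $O(\cdot)$ depend only on $n$. In particular they do not depend on $L$.

\subsection{The length scale}

Given a positive function $\rho$, we use around each point $x_0$ the chart
\[
z\mapsto\exp_{x_0}(\rho(x_0)z),\qquad|z|\leq20L,
\]
where $\exp$ is the exponential map of $e$. Tensor components are taken in the unscaled normal coordinates and regarded as functions of $z$.

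We can find an analytic $\rho>0$ that lies, together with finitely many derivatives, below any given positive continuous function: take a locally finite sum of small bumps and approximate it. In each chart, $\rho/\rho(x_0)$ and the components of finitely many fixed smooth fields then differ from constants, in $C^5$, by less than any preassigned positive continuous function of $x_0$. In the same sense $\rho^{-2}e$ is nearly Euclidean, and the transition maps are nearly isometries.

We call an error {\it negligible} if the choice of $\rho$ can put it below any preassigned positive continuous function. It remains negligible when multiplied by a power of $L$, or by a fixed field such as $a^{-1}$, $K_1$ or $\Phi$. We choose $\rho$ after $L$, so as to control the finitely many negligible errors below.

Let $|\cdot|_k$ be the supremum over $x_0$ of the $C^{k,1/2}$ norm on $|z|\leq1$. We work in the Banach space of functions with $|u|_2<\infty$, using the equivalent norm
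\begin{equation}\label{norm}
\|u\|=\sup|u|+L^{1/2}|\rho\,du|_1,\qquad C^{-1}|u|_2\leq\|u\|\leq CL^{1/2}|u|_2 .
\end{equation}

\begin{lemma}\label{green}
If $|h|_0<\infty$, the equation $(1-L^2\rho^2\Delta)u=h$ has a unique bounded solution $u=\mathcal Gh$. Moreover
\begin{equation}\label{G}
\|\mathcal Gh\|\leq C|h|_0,\qquad\|\mathcal G(\rho^2\Delta h)\|\leq CL^{-3/2}|h|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Solve with zero boundary values on an exhaustion of $\Sigma$, or directly if $\Sigma$ is compact. The maximum principle and interior estimates give a solution with $\sup|u|\leq\sup|h|$.

On $|z|\leq L$ the function $1-(1-|z|^2/L^2)/4n$ is a supersolution of the homogeneous equation. A bounded homogeneous solution therefore satisfies $|u(x_0)|\leq(1-1/4n)\sup|u|$ for every $x_0$, and so it vanishes.

We have $\rho^2\Delta u=L^{-2}(u-h)$. The interior gradient estimate on $|z|\leq L$ gives $\sup|\rho\,du|\leq CL^{-1}\sup|h|$. The Schauder estimate for $u-u(x_0)$ on $|z|\leq2$ then gives $|\rho\,du|_1\leq CL^{-1}|h|_0$. This proves the first inequality. The second follows from (\ref{norm}) and the identity $\mathcal G(\rho^2\Delta h)=L^{-2}(\mathcal Gh-h)$.
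\end{proof}

\subsection{The wave}

\begin{lemma}\label{wave}
There are an analytic potential $\Theta$ and a smooth function $w$ such that $\rho^{-2}K_1\cdot\Theta$ is negligible in $C^{2,1/2}$ and, with $A=\mathcal P\Theta$ and $q=Q(A)$,
\[
|\rho^{-2}\Theta|_2+|A|_0+|w|_2\leq C,\qquad|q-1-\rho^2\Delta w|_0\leq C/L .
\]
\end{lemma}

\begin{proof}
Take a maximal set of points $x_j$ at mutual distances at least $L$ in the metric $\rho^{-2}e$. The balls of radius $L$ about them cover $\Sigma$. By comparison of volumes, each ball of radius $2L$ meets at most $N_0$ others, where $N_0$ depends only on $n$. Assign integers $c_j\in\{1,\dots,N_0+1\}$ that differ whenever two of these larger balls meet. Choose smooth $\chi_j$ supported in the larger balls, with $\sum\chi_j^2=1$ and with $z$-derivatives of orders one to four that are $O(1/L)$.

Let $W_j,\xi_j$ be given by Lemma \ref{alg}(b) for $K_1(x_j)$, and extend them with constant components in the chart at $x_j$. In that chart put $\theta_j=c_j\,\xi_j\cdot z$, and define
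\[
\Theta=-\sqrt2\,\sum_j\frac{\rho(x_j)^2}{c_j^2}\,\chi_j\cos\theta_j\;W_j .
\]
The assertions on $\Theta$ follow from $|W_j|\leq C$ and $K_1(x_j)\cdot W_j=0$. With $A_j=W_j[\xi_j]$ we have $A=\sqrt2\sum\chi_j\cos\theta_j\,A_j+O(1/L)$ in the norm $|\cdot|_0$. Since $Q(A_j)=1$ up to a negligible error,
\[
q=1+\sum_j\chi_j^2\cos2\theta_j+2\sum_{i<j}\chi_i\chi_jQ(A_i,A_j)\left[\cos(\theta_i+\theta_j)+\cos(\theta_i-\theta_j)\right]+O(1/L).
\]
Write the oscillating part as $\sum_kb_k\cos\phi_k$. At most $C$ terms are nonzero at any point. Because $|c_i-c_j|\geq1$ on overlaps, we have $\frac12\leq|\rho\,d\phi_k|\leq C$. The $z$-derivatives of $b_k$ and of $\rho\,d\phi_k$ are $O(1/L)$. Therefore
\[
w=-\sum_k\frac{b_k\cos\phi_k}{|\rho\,d\phi_k|^2}
\]
has the stated properties. Finally replace $\Theta$ by an analytic potential, so close to it in $C^3$ that all these estimates persist.
\end{proof}

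\subsection{The equation for the amplitude}

For a function $u$ with $\|u\|<\infty$ we set
\begin{equation}\label{ansatz}
W(u)=a\left(1-\frac u2\right)\Theta+\frac{L^2}{2}\rho^2a^2u\,\Phi,\qquad
\sigma=\mathcal PW(u),\qquad \zeta=T\dv\sigma,\qquad \pi=\pi_1+\sigma-\zeta .
\end{equation}

\paragraph{Step 1. The correction $\zeta$:} The quantity $|W(u)|+|\nabla W(u)|$ is at most $\rho\,(1+\|u\|)$ times a fixed locally bounded function. Write $\dv\sigma=\sum_i\dv\mathcal P(\psi_iW(u))$, where $\{\psi_i\}$ is the partition of unity of Section 3.3. By (\ref{first}) and (\ref{criterion}), for suitable $\rho$ we have $\dv\sigma\in\mathcal J$ and $\|\dv\sigma\|_\eta\leq L^{-1}(1+\|u\|)$. So $\zeta$ is well defined and affine in $u$, and $\dv\pi=\dv\pi_1$.

From (\ref{Phi}) we get $|K_1||\Phi|\geq1$, and hence
\begin{equation}\label{small}
a\leq C\delta\,|\pi_1| .
\end{equation}
Together with $E|\pi_1|\leq a^2$ this gives $E\leq Ca$. By the definition of $E$,
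\begin{equation}\label{zeta}
|a^{-1}\zeta|_0+|a^{-2}Q(\pi_1,\zeta)|_0\leq CL^{-1}(1+\|u\|).
\end{equation}

\paragraph{Step 2. Expansion of the constraint:} Let $\mathcal R(u)$ stand for any polynomial of degree at most two in $u$ whose constant, linear and quadratic parts have norm at most $CL^{-1/2}$, as maps from $\|\cdot\|$ to $|\cdot|_0$.

In $\mathcal PW(u)$, the terms in which a derivative falls on $a$, $\rho$ or $\Phi$ have negligible coefficients, as do those containing connection coefficients. The same is true of the terms that arise when $K_1$ is moved inside the derivatives. Lemma \ref{wave} and (\ref{Phi}) therefore give
\begin{equation}\label{lin}
2a^{-2}Q(\pi_1,\sigma)=L^2\rho^2\Delta u+\mathcal R(u).
\end{equation}
Since $L^2a|\Phi|\leq1$, the terms of $\sigma/a$ in which a derivative falls on $u$ are bounded by $C|\rho\,du|_1\leq CL^{-1/2}\|u\|$. Thus
\begin{equation}\label{quad}
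a^{-1}\sigma=\left(1-\frac u2\right)A+\mathcal R(u),
\end{equation}
with a remainder that is affine in $u$. Combining (\ref{zeta})--(\ref{quad}) with $Q(\pi_1)-f=-a^2$, we obtain
\begin{equation}\label{ham}
\frac{Q(\pi)-f}{a^2}=L^2\rho^2\Delta u+\left(1-\frac u2\right)^2q-1+\mathcal R(u).
\end{equation}
Now $(1-u/2)^2q-1=-u+(1-u)(q-1)+qu^2/4$. By Lemma \ref{wave} we may replace $q-1$ by $\rho^2\Delta w$, and
\[
(1-u)\rho^2\Delta w=\rho^2\Delta\big((1-u)w\big)+2\rho^2\langle du,dw\rangle+w\rho^2\Delta u .
\]
The last two terms are of type $\mathcal R$. Consequently $Q(\pi)=f$ is equivalent to
\begin{equation}\label{fixed}
u=\mathcal F(u):=\mathcal G\left[\rho^2\Delta\big((1-u)w\big)+\tfrac14qu^2+\mathcal R(u)\right].
\end{equation}

\paragraph{Step 3. Solution:} By (\ref{G}) there is $C_1$, depending only on $n$, such that $\|\mathcal F(0)\|\leq C_1L^{-1/2}$ and
\[
\|\mathcal F(u)-\mathcal F(\tilde u)\|\leq C_1\left(L^{-1/2}+\|u\|+\|\tilde u\|\right)\|u-\tilde u\| .
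\]
For large $L$, the map $\mathcal F$ is a contraction of the ball $\|u\|\leq2C_1L^{-1/2}$ into itself. Its fixed point solves $Q(\pi)=f$ on all of $\Sigma$. By (\ref{small}), (\ref{zeta}) and (\ref{quad}),
\[
|\pi-\pi_1|\leq Ca\leq CL^{-2}|\pi_1|\leq|\pi_1|/2 .
\]

\paragraph{Step 4. Analyticity:} Write $\zeta=\mathcal DY$. The pair $(u,Y)$ satisfies the differential system
\begin{equation}\label{system}
Q\big(\pi_1+\mathcal PW(u)-\mathcal DY\big)=f,\qquad \dv\mathcal DY=\dv\mathcal PW(u),
\end{equation}
which is analytic in all its arguments. (The function $w$ does not occur in it.) The first equation is of first order in $Y$. By (\ref{first}), the second is of first order in $u$. The principal symbol of the linearization is therefore block diagonal.

The block for $Y$ is the symbol of $\dv\mathcal D$. By (\ref{zeta})--(\ref{quad}), the derivative of $a^{-2}Q(\pi)$ with respect to $\rho^2\partial_b\partial_du$ is $L^2e^{bd}+O(1)$, which is positive definite for large $L$. So the system is elliptic along our solution. We know that $u\in C^{2,1/2}$, and Schauder theory applied to the second equation gives $Y\in C^{2,1/2}$ locally. A $C^{2,1/2}$ solution of an analytic second-order elliptic system is analytic \cite{Morrey}. Hence $\pi$ is analytic.

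All the conditions imposed on $L$ depend only on $n$. This proves Proposition \ref{exact}. \qed

\section{The embeddings}

\subsection{Proof of Theorem \ref{main}, and examples}

Put $J=\Psi_1\nabla\Psi_0$. Suppose first that $\Sigma$ is compact. Contracting the first equation of (\ref{constraints}) with a Killing vector and integrating shows that (\ref{charge}) is necessary. If it holds, then $J\in\mathcal J$, and $\pi_*=TJ$ is an analytic solution of $\dv\pi_*=J$.

If $\Sigma$ is noncompact we use Malgrange's theorem \cite{Malgrange}: on a connected noncompact analytic manifold, a determined linear elliptic system with analytic coefficients has a global smooth solution for every smooth right-hand side. We solve $\dv\mathcal DY=J$ and put $\pi_*=\mathcal DY$, which is analytic by elliptic regularity.

In both cases Theorem \ref{cons} gives an analytic solution of (\ref{constraints}) on all of $\Sigma$. The $ab$-components of (\ref{field}), together with the scalar equation, form a Cauchy--Kovalevskaya system in $y$. Near each point of $\Sigma$ this system has a unique analytic solution with the data (\ref{data}) and $\partial_y\gamma_{ab}(x,0)=2K_{ab}$. Since the constraints hold at $y=0$, the Bianchi identities imply the remaining field equations \cite[Lemma 1 and Theorem 1]{ADLR}.

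The system is covariant under changes of the coordinates $x^a$. By uniqueness, the local solutions have the same Taylor series in $y$ on overlaps. Restricted to product neighborhoods, they therefore agree and define one solution near the whole of $\Sigma\times\{0\}$. \qed

\medskip
For Corollary \ref{einstein} take $V=-\Lambda_{(n+1)}$ and $\Psi_0=\Psi_1=0$. Uniqueness gives $\Psi=0$.

\paragraph{Example I. Vacuum spacetimes:} Let $\epsilon=-1$. The maximal analytic extensions of the Schwarzschild--anti-de Sitter and Kerr--anti-de Sitter solutions are hypersurfaces in five-dimensional Ricci-flat spacetimes. Those of the Schwarzschild and Kerr solutions are hypersurfaces in Einstein spacetimes with any $\Lambda_{(5)}>0$. Both cases violate (\ref{ineq}).

\paragraph{Example II. Spacetimes with matter:} Any analytic cosmological model, homogeneous or not, embeds with its entire history in one Ricci-flat spacetime with a single extra spatial dimension. Its curvature may be unbounded, as it is near a big bang.

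\paragraph{Example III. Prescribed potentials:} Condition (\ref{charge}) holds whenever $\Psi_1$ is a function of $\Psi_0$. Thus, for every analytic $V$, any analytic function on $\Sigma$ with values in the domain of $V$ is the restriction of the higher-dimensional scalar field in some embedding.

\subsection{Failure for positive definite metrics}

\begin{proposition}
Let $m=n-1\geq2$, and let $h$ be a flat metric of unit volume on the torus $\mathbb T^m$. The analytic metric $dr^2+r^{2/m}h$ on $(0,1)\times\mathbb T^m$ is not induced on any hypersurface of a Riemannian Ricci-flat manifold.
\end{proposition}

\begin{proof}
The scalar curvature is $R=(m-1)/(mr^2)$. An embedding would give $\dv\pi=0$ and $Q(\pi)=-R$. In particular $\tr K\neq0$, so a unit normal can be chosen globally.

Let $p=\pi^{rr}$, and let $t$ be the trace of $\pi$ along the tori. Then
\[
Q(\pi)\geq p^2+\frac{t^2}{m}-\frac{(p+t)^2}{m}\geq-\frac{2pt}{m},
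\]
so $2pt\geq(m-1)/r^2$. Hence $p$ and $t$ have the same constant sign. Put $P(r)=r\int p$, with the integral taken over $(\mathbb T^m,h)$. Integrating the radial component of $\dv\pi=0$ gives $P'=\frac1m\int t$. By the Cauchy--Schwarz inequality,
\[
(P^2)'=\frac{2r}{m}\int p\int t\ \geq\ \frac{2r}{m}\left(\int\sqrt{pt}\right)^2\geq\frac{m-1}{mr}.
\]
This forces $P^2\to-\infty$ as $r\to0$, which is impossible.
\end{proof}

By the Campbell--Magaard theorem, every point of this manifold has a neighborhood that does admit such an embedding.

\section{Final remarks}

We have shown that being a hypersurface in an Einstein space, or in a space sourced by a scalar field with a given analytic potential, places no restriction on an analytic spacetime of dimension $n\geq4$. In particular, the relation (\ref{ineq}) between the two cosmological constants comes from the warped ansatz and not from the field equations.

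The embeddings are far from unique. The function $\omega$ in Theorem \ref{cons} is arbitrary, so the same data admit infinitely many embeddings, no two of which are related by an isometry fixing $\Sigma$ pointwise. At an umbilical point, $K=kg$ and $n(n-1)k^2=-f$. For large $\omega$ our hypersurfaces therefore have no umbilical points, whereas the hypersurfaces $y=\text{constant}$ of (\ref{warped}) are totally umbilical. Thus even the vacuum solutions treated in \cite{PdL} have, when analytic, infinitely many global embeddings outside that classification.

The theorem has limits. It is global along $\Sigma$, but the extent of the extra dimension may shrink towards infinity, and we do not claim that the embedding space is geodesically complete. As with the local theorem, the evolution in $y$ uses analyticity and need not depend continuously on the data \cite[Sec.~4]{ADLR}. Where they apply, the warped embeddings have the advantage of being explicit and of not requiring analyticity. We leave open the case of merely smooth metrics, and the case $n=3$, to which the proofs of Lemmas \ref{alg}(b) and \ref{cone} do not extend.

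\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Inversion of the divergence}

We prove Lemma \ref{T}, identifying Killing vectors with one-forms by means of $g$. Let $\Omega_1\subset\Omega_2\subset\cdots$ be an exhaustion of $\Sigma$ by connected, relatively compact domains with smooth boundary. If $\Sigma$ is compact take $\Omega_i=\Sigma$.

A Killing vector on a connected set is determined by its value and first derivative at one point. The restriction maps between the finite-dimensional Killing spaces of the $\Omega_i$ are therefore injective, and eventually bijective. After discarding finitely many domains, every Killing vector on any $\Omega_i$ extends to $\Sigma$. Let $\mathfrak k$ be the space of global Killing vectors.

In a chart, $\nabla_{(a}X_{b)}$ differs from $\partial_{(a}X_{b)}$ by terms of order zero, whatever the signature of $g$. Korn's inequality \cite{DL} thus gives
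\[
\|X\|_{H^1(\Omega_i)}\leq C_i\left(\|\mathcal DX\|_{L^2(\Omega_i)}+\|X\|_{L^2(\Omega_i)}\right).
\]
Weak solutions of $\mathcal DX=0$ are smooth by ellipticity, so the kernel of $\mathcal D$ on $\Omega_i$ is $\mathfrak k$. By Rellich's theorem and the usual compactness argument, there are constants $c_i$ with
\begin{equation}\label{korn}
\|X\|_{H^1(\Omega_i)}\leq c_i\|\mathcal DX\|_{L^2(\Omega_i)}\qquad\text{whenever $X\perp\mathfrak k$ in $L^2(\Omega_1)$.}
\end{equation}
Consequently the one-forms $X\in H^1_{\rm loc}$ with this orthogonality and with $\mathcal DX\in L^2(\Sigma)$ form a Hilbert space $\mathcal H$, with norm $\|\mathcal DX\|_{L^2(\Sigma)}$.

Choose $\eta\leq2^{-i}c_i^{-1}{\rm vol}(\Omega_i)^{-1/2}$ on $\Omega_i\setminus\Omega_{i-1}$, where $\Omega_0=\emptyset$. Decrease it so that $\eta|X|$ is integrable for a basis of $\mathfrak k$. Then $|\int X_aJ^a|\leq\|J\|_\eta\|X\|_{\mathcal H}$ for $X\in\mathcal H$. By the Riesz theorem there is a unique $Y_J\in\mathcal H$ with
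\begin{equation}\label{weak}
\int\langle\mathcal DY_J,\mathcal DX\rangle=-\int X_aJ^a\qquad\text{for all }X\in\mathcal H .
\end{equation}
It is linear in $J$, and $\|Y_J\|_{\mathcal H}\leq\|J\|_\eta$.

For $J\in\mathcal J$ both sides of (\ref{weak}) vanish on $\mathfrak k$. The identity therefore holds on $\mathcal H+\mathfrak k$, which contains all smooth one-forms with compact support. Thus $\dv\mathcal DY_J=J$.

By (\ref{korn}) and the interior estimates for elliptic systems \cite{Morrey}, the $W^{2,p}$ norm of $Y_J$ on a compact set is at most a constant times $\|J\|_\eta$, for every finite $p$. Taking $p>2n$ gives the $C^{1/2}$ bound on $\mathcal DY_J$. If $J$ is analytic, then so is $Y_J$, by elliptic regularity. \qed

\end{document}
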